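# The time step in the Bao–Du scheme: a sharp energy threshold, a global linear rate, and an unconditionally convergent variant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The backward Euler normalized gradient flow of Bao and Du is the standard method for computing Gross–Pitaevskii ground states. We determine the exact threshold for its energy dissipation. The energy decreases whenever $\tau E(u_0)\le 1+\sqrt2$, with or without rotation, and this constant is optimal. Without rotation, we also prove an explicit global linear rate under a step condition independent of the initial datum. Finally, we show that changing one scalar in the scheme gives global convergence for every time step, including undamped inverse iteration.

## 1. The problem and the results

### Setting

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected Lipschitz domain. Let $X=H_0^1(\Omega;\mathbb C)$, $(u,v)=\operatorname{Re}\int u\bar v$ and $\|u\|^2=(u,u)$. For a bounded potential $V\ge0$ and a bounded real vector field $A$, set
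$$h(u)=\int|(\nabla-iA)u|^2+V|u|^2 .$$
Write $h(u,v)$ for the associated real bilinear form, $H$ for its operator, and $\lambda_0>0$ for the lowest eigenvalue of $H$. By the diamagnetic and Poincaré inequalities, $\sqrt h$ is equivalent to the $H^1$ norm. For a rotating condensate, $V$ is the trap minus the centrifugal potential. A constant factor in front of the kinetic term would change nothing below.

The coupling $\beta\ge0$ is constant except in Theorem 2. The energy and the chemical potential are
$$E(u)=h(u)+\tfrac12\int\beta|u|^4,\qquad \mu(u)=h(u)+\int\beta|u|^4\le2E(u).$$
A unit vector $u$ is *stationary* if $(H+\beta|u|^2)u=\mu(u)u$.

When $A=0$, let $\varphi>0$ be the ground state, that is, the minimizer of $E$ on the unit sphere. Put $\lambda=\mu(\varphi)$, and let $\Lambda>0$ be the gap between the first two eigenvalues of $H+\beta\varphi^2$.

For a time step $\tau\in(0,\infty]$ put $\sigma=1/\tau$. Starting from a unit vector $u_0\in X$, the Bao–Du scheme [1] is
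$$(\sigma+H+\beta|u_n|^2)\,u_{n+1}=\gamma_nu_n,\qquad \|u_{n+1}\|=1,\quad\gamma_n>0. \tag{1}$$
The case $\tau=\infty$ is undamped inverse iteration.

### Previous results

Bao and Du [1] proved energy dissipation for $\beta=0$ and reported observing it for $\beta>0$ at any time step. The nonlinear case remained open for two decades; see [2, §5.2.1].

Feng, Tang and Wang [3] proved dissipation and global convergence for sufficiently small steps. The threshold stated in the two-component sequel by Feng, Liu and Tang [4] has the form
$$\tau<\min\Big\{\frac1{4E(u_0)},\ c\,\beta^{-4/(4-d)}E(u_0)^{-d/(4-d)}\Big\}, \tag{2}$$
where $c$ involves Sobolev constants. The experiments in [4] show nonmonotone energies at larger steps.

Henning [5] proved local linear convergence of (1), including the undamped case. Global convergence to the ground state is also known for damped inverse iteration [6] and for a splitting method [7], with small steps depending on $u_0$. The explicit rates in [4, 5, 8, 9] are local.

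### New results

**Theorem 1 (sharp energy threshold).**

(a) If $\tau\mu(u_n)\le2+2\sqrt2$, then
$$E(u_{n+1})+h(u_{n+1}-u_n)\le E(u_n).$$

(b) If $\tau E(u_0)\le1+\sqrt2$, this inequality holds for every $n$. The sequence is then precompact in $X$, and all its limit points are stationary. If also $A=0$ and $u_0\ge0$, then $u_n\to\varphi$ in $X$.

(c) Both constants are optimal. Fix any $\Omega,V,A$ and any $C>1+\sqrt2$. For every sufficiently large $\beta$ there are a step $\tau$ and a smooth unit vector $u_0\ge0$ with $\tau E(u_0)<C$ and $E(u_1)>E(u_0)$.

For fixed $u_0$ in three dimensions, (2) permits steps of order $\beta^{-7}$ as $\beta\to\infty$. Theorem 1 permits steps of order $\beta^{-1}$.

For a unit vector $u\ge0$, define the relative entropy
$$K(u)=\int\varphi^2\log(\varphi^2/u^2)\in[0,\infty].$$

**Theorem 2 (global linear rate).** Let $A=0$, allow $\beta$ to be any nonnegative bounded function, and put $w=\|\beta\varphi^2\|_\infty$.

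(a) Suppose $\sigma+\lambda_0\ge2w$, which holds if $\tau w\le\frac12$. For every unit vector $u_0\ge0$ in $X$, we have $K(u_1)<\infty$, and for all $n\ge0$,
$$\|u_n-\varphi\|^2\le K(u_n),\qquad e^{K(u_{n+1})}-1\le\frac{e^{K(u_n)}-1}{1+\eta},\qquad \eta=\frac{\Lambda}{\sigma+\lambda+w}.$$

(b) In this class the condition $\tau w\le\frac12$ is optimal within a factor of four. For each $\varepsilon>0$ there is an example with $\tau w<2+\varepsilon$ in which (1) has a positive orbit of exact period two.

For constant $\beta$ we have $w\le\lambda$. The step $\tau=1/(2\lambda)$ therefore gives $\|u_n-\varphi\|\le\varepsilon$ as soon as
$$n\ge(1+4\lambda/\Lambda)\big(K(u_0)+2\log(1/\varepsilon)\big).$$

For the last result, let $h_\sigma(u)=h(u)+\sigma\|u\|^2$. Set $t_0=1$ and consider the *balanced scheme*
$$(\sigma+H+\beta t_n|u_n|^2)u_{n+1}=\gamma_nu_n,\qquad t_{n+1}=\frac{1}{(u_n,u_{n+1})}\sqrt{\frac{h_\sigma(u_n)}{h_\sigma(u_{n+1})}}, \tag{3}$$
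again with $\|u_{n+1}\|=1$ and $\gamma_n>0$. This is (1) with the iterate normalized to mass $t_n$ instead of $1$. It needs one linear solve per step and no line search.

**Theorem 3 (no step restriction).** For every $\tau\in(0,\infty]$, every constant $\beta\ge0$ and every unit vector $u_0\in X$, the sequence (3) is precompact in $X$ and $t_n\to1$. All limit points are stationary and have the same energy, which is at most $E(u_0)$. If $A=0$ and $u_0\ge0$, then $u_n\to\varphi$ geometrically in $X$.

The dissipation and convergence statements also hold for monotone spatial discretizations (Section 6).

**What is not proved.** For constant $\beta$, I do not decide whether the unmodified scheme (1) converges globally beyond the ranges of Theorems 1 and 2.

### Method

Chen, Lu, Lu and Zhang [8] analyze an $H^1$ Sobolev gradient flow by comparing $E$ with the quadratic form of the frozen operator. They control that operator through its monotonicity and its spectral gap. We apply this approach to (1), which is a Sobolev gradient step for the metric of $\sigma+H+\beta|u_n|^2$. The main change is that we use monotonicity along the whole iteration, through nonlinear test functions. This replaces Sobolev estimates by pointwise inequalities.

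The test function in Section 4 is that of Brezis and Oswald [10]. For the relative entropy viewpoint in continuous time, see [11]. The two-variable energy in Section 5 is modelled on the analysis of Roothaan's algorithm by Cancès and Le Bris [12].

## 2. Preliminaries

Put $q_v(f)=h(f)+\int\beta|v|^2|f|^2$. The comparison used in [8] comes from the identity
$$E(u)-E(v)=q_v(u)-q_v(v)+\tfrac12\int\beta(|u|^2-|v|^2)^2. \tag{4}$$

Suppose for this paragraph that $A=0$. A nonnegative stationary state $\psi$ is positive by the strong maximum principle. It is therefore the first eigenfunction of $H+\beta\psi^2$, whose first eigenvalue is simple. By (4), $\psi$ is the unique minimizer up to a phase. Thus $\varphi$ is the only nonnegative stationary state. By elliptic regularity it is bounded and locally $C^1$. These facts also hold for bounded variable $\beta\ge0$. The maximum principle further shows that (1) and (3) map nonnegative unit vectors to positive ones.

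For any $A$, the multiplier in (1) satisfies
$$\sigma+\lambda_0\le\gamma_n\le\sigma+\mu(u_n). \tag{5}$$
Indeed, let $B=\sigma+H+\beta|u_n|^2$. Then $\gamma_n^{-1}=\|B^{-1}u_n\|$, which gives the lower bound. The upper bound follows from
$$1\le\langle Bu_n,u_n\rangle\,(B^{-1}u_n,u_n)\le\langle Bu_n,u_n\rangle/\gamma_n.$$

We also use that $H^{-1}:L^2\to X$ is compact. Since $X\subset L^6$, products of three functions bounded in $X$ are bounded in $L^2$.

**Lemma 4.** Let $\rho:[0,\infty)\to[0,\infty)$ be bounded, nondecreasing, Lipschitz and piecewise $C^1$, with $x\rho'(x)$ bounded. Then $h(v,\rho(|v|^2)v)\ge0$ for all $v\in X$.

*Proof.* The map $z\mapsto\rho(|z|^2)z$ is Lipschitz, so the test function lies in $X$. The chain rule gives
$$h(v,\rho v)=\int\rho\,\big(|(\nabla-iA)v|^2+V|v|^2\big)+2\int\rho'\,|v|^2\,\big|\nabla|v|\big|^2\ge0.\qquad\square$$

For constant $\beta>0$, apply the lemma to $\varphi$ with $\rho(x)=(1-\lambda/(\beta x))_+$. It gives $\int(\lambda-\beta\varphi^2)\varphi^2\rho(\varphi^2)\ge0$, and hence
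$$\beta\varphi^2\le\lambda. \tag{6}$$

## 3. Proof of Theorem 1

### Part (a)

Write $u=u_n$, $v=u_{n+1}$, $\gamma=\gamma_n$ and $\delta=v-u$. Since $\|u\|=\|v\|$, we have $2(u,\delta)=-\|\delta\|^2$ and $2(v,\delta)=\|\delta\|^2$. Testing (1) with $\delta$ therefore gives
$$q_u(u)-q_u(v)=q_u(\delta)+(\sigma+\gamma)\|\delta\|^2.$$
Moreover,
$$(|u|^2-|v|^2)^2\le|u+v|^2|\delta|^2=(2|u|^2+2|v|^2-|\delta|^2)|\delta|^2.$$
Use (4) with $u$ and $v$ exchanged to obtain
$$E(u)-E(v)-h(\delta)\ge\int\Big(\sigma+\gamma-\beta|v|^2+\frac\beta2|\delta|^2\Big)|\delta|^2. \tag{7}$$

We must show that the right side is nonnegative. This is clear if $\beta=0$. Otherwise, multiply $u$ and $v$ by $\sqrt{\tau\beta}$, and multiply $H$ and $\gamma$ by $\tau$. This reduces the claim to the case $\sigma=\beta=1$. By (5) and the hypothesis,
$$Hv=\gamma u-v-|u|^2v,\qquad 0<\gamma\le\gamma_*:=3+2\sqrt2. \tag{8}$$

**Step 1: a uniform bound.** Test (8) with $(1-\gamma/(2|v|))_+v$. Lemma 4 and the inequality $2|u|\le1+|u|^2$ give
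$$0\ge\int\Big(|v|-\frac\gamma2\Big)_+\big((1+|u|^2)|v|-\gamma|u|\big)\ge\int\Big(|v|-\frac\gamma2\Big)_+^2 .$$
Thus $|v|\le\gamma/2$. Set
$$x=|v|^2,\qquad e=x-1-\gamma,\qquad r=|\delta|.$$
Since $\gamma<6$, we have $e\le\gamma^2/4-1-\gamma<2$. The integrand in (7) is $\frac12r^4-er^2$.

**Step 2: a second test function.** For $0\le x\le\gamma^2/4$ define
$$\rho(x)=0\quad(e\le0),\qquad\rho(x)=\frac{4e^2}{(2-e)x}\quad(e>0),$$
and extend $\rho$ as a constant for larger $x$. Where $e>0$, its logarithmic derivative is $2/e+1/(2-e)-1/x$, which is positive because $x>e$. Lemma 4 and (8) give
$$\int\rho N\ge0,\qquad N=\operatorname{Re}\big[(\gamma u-v-|u|^2v)\bar v\big].$$
It therefore suffices to prove the pointwise inequality
$$\tfrac12r^4-er^2-\rho N\ge0. \tag{9}$$

**Step 3: proof of (9).** The case $e\le0$ is immediate, so let $e>0$. Substituting $u=v-\delta$ and using $2x>\gamma$ gives
$$-N=xr^2-(2x-\gamma)\operatorname{Re}(\delta\bar v)+x(2+e)\ge xr^2-(2x-\gamma)\sqrt x\,r+x(2+e).$$
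Also $\frac12r^4-er^2\ge er^2-2e^2$, since $(r^2-2e)^2\ge0$. The left side of (9) is thus at least
$$\frac e{2-e}\Big[(2+3e)(r^2+2e)-\frac{4e(2x-\gamma)}{\sqrt x}\,r\Big].$$
Because $r^2+2e\ge2\sqrt{2e}\,r$, the bracket is nonnegative if $x(2+3e)^2\ge2e(2x-\gamma)^2$. Using $(2x-\gamma)^2=4x(1+e)+\gamma^2$, this condition becomes
$$(1+\gamma+e)(2+e)^2\ge2e\gamma^2.$$
The ratio $(1+\gamma+e)/\gamma^2$ decreases in $\gamma$, so it suffices to check $\gamma=\gamma_*$. There,
$$(1+\gamma_*+e)(2+e)^2-2e\gamma_*^2=(e-\sqrt2)^2(e+8+4\sqrt2)\ge0.$$
This proves (a).

### Part (b)

Since $\mu\le2E$, part (a) applies at every step by induction. Hence $(u_n)$ is bounded in $X$, $(\gamma_n)$ is bounded, and $u_{n+1}-u_n\to0$ in $X$. By (1), $Hu_{n+1}$ is bounded in $L^2$, which gives precompactness.

Passing to the limit in (1) along subsequences shows that every limit point is stationary. For $A=0$ and $u_0\ge0$, each limit point is nonnegative and so equals $\varphi$.

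### Part (c)

Write $\operatorname{av}$ for the mean over $\Omega$, and put $Q(f)=\operatorname{av}(f^4)/\operatorname{av}(f^2)^2$. Fix $\varepsilon$ with
$$\frac1{2C}<\varepsilon<\frac1{2+2\sqrt2}.$$
Let $0\le f\in C_c^\infty(\Omega)$ satisfy $\operatorname{av}(f^2)=1$. Set
$$u_0=f/\sqrt{|\Omega|},\qquad b=\beta/|\Omega|,\qquad\sigma=\varepsilon b,\qquad y=f/(\varepsilon+f^2).$$

Then $u_1$ is the normalization of $y_b=(\varepsilon+f^2+H/b)^{-1}f$. This function minimizes $\int(\varepsilon+f^2)|z-y|^2+h(z)/b$ over $z\in X$. Comparison with $z=y$ shows that $h(y_b)\le h(y)$ and that $y_b\to y$ in $L^2$ as $b\to\infty$. By interpolation, the convergence also holds in $L^4$. Consequently
$$\frac{2E(u_0)}b\to Q(f),\qquad\frac{2E(u_1)}b\to Q(y),\qquad\tau E(u_0)\to\frac{Q(f)}{2\varepsilon}.$$

It remains to find $f$ with $Q(y)>Q(f)$ and $Q(f)<2\varepsilon C$. Both strict inequalities persist under bounded approximation almost everywhere, so a step function suffices.

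Let $a=\sqrt2\,\varepsilon<1$. Take $f^2=a$ on a set of relative measure $p$. On the complement, let $f^2$ be the constant $1+O(p)$ that gives $\operatorname{av}(f^2)=1$. As $p\to0$,
$$Q(f)=1+p(1-a)^2+O(p^2),\qquad Q(y)=1+p(R-1)^2+O(p^2),$$
where $R=a(1+\varepsilon)^2/(a+\varepsilon)^2$. We have
$$R-1=(1-a)\frac{a-\varepsilon^2}{(a+\varepsilon)^2}>1-a,$$
because $a-\varepsilon^2>(a+\varepsilon)^2$ is equivalent to $\varepsilon<1/(2+2\sqrt2)$. Since $2\varepsilon C>1$, every small $p$ works.

These examples also satisfy $\tau\mu(u_0)<2C$, so the constant in (a) is optimal as well. $\square$

## 4. Proof of Theorem 2

### Part (a)

Put $W=\beta\varphi^2$. Let $\mathbb E$, $\operatorname{Var}$ and $\operatorname{Cov}$ refer to the probability measure $\varphi^2dx$.

We use the standard ground state representation. On the space of real functions $p$ with $\varphi p\in H_0^1$,
$$\mathcal D(p,p'):=\mathbb E[\nabla p\cdot\nabla p']=\langle(H+W-\lambda)\varphi p,\varphi p'\rangle.$$
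This space contains the constants and is stable under composition with Lipschitz functions. The definition of the gap gives
$$\mathcal D(p,p)\ge\Lambda\operatorname{Var}p. \tag{10}$$

Let $f=u_n/\varphi$, $g=u_{n+1}/\varphi>0$ and $\gamma=\gamma_n$. Then $\mathbb Ef^2=\mathbb Eg^2=1$, and (1) reads
$$\mathcal D(g,p)+\mathbb E\big[(\sigma+\lambda+W(f^2-1))gp\big]=\gamma\,\mathbb E[fp]. \tag{11}$$

**Step 1: testing with $1/g$.** Take $p=1/(g+\varepsilon)$, for which
$$\mathcal D(g,p)=-\mathcal D\big(\log(g+\varepsilon),\log(g+\varepsilon)\big).$$
Apply (10) and let $\varepsilon\downarrow0$. The zeroth-order terms converge by dominated and monotone convergence. Fatou's lemma applies to the variance, written as a double integral. With $m=\mathbb E[f/g]>0$, we obtain
$$\gamma m+\Lambda\operatorname{Var}\log g\le\sigma+\lambda+\mathbb E[W(f^2-1)]. \tag{12}$$
In particular $\log g\in L^2(\varphi^2dx)$, so $K(u_{n+1})<\infty$. It also follows that
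$$\gamma m\le\sigma+\lambda+w. \tag{13}$$

**Step 2: testing with $g$.** Take $p=g$ in (11), apply (10), and add (12). With $S=\operatorname{Var}g+\operatorname{Var}\log g$, this gives
$$\Lambda S+\gamma m\le\gamma\,\mathbb E[fg]-\mathbb E[W(f^2-1)(g^2-1)].$$
Now use
$$\mathbb E[fg]=1-\tfrac12\mathbb E(f-g)^2,\qquad(f^2-1)(g^2-1)=(fg-1)^2-(f-g)^2.$$
By (5), $\gamma\ge2w$. Hence
$$\Lambda S+\gamma(m-1)\le-\mathbb E\big[(\gamma/2-W)(f-g)^2\big]-\mathbb E\big[W(fg-1)^2\big]\le0.$$
Divide by $\gamma m$ and use (13):
$$m^{-1}\ge1+\eta S. \tag{14}$$

**Step 3: a lower bound for $S$.** Let $M=\mathbb Eg$ and $J=\exp\mathbb E\log g=e^{-K(u_{n+1})/2}$. Then $J\le M\le1$. Jensen's inequality for $t\log t$ gives
$$M-J\le M\log(M/J)\le\operatorname{Cov}(g,\log g)\le S/2.$$
Therefore
$$1-e^{-K(u_{n+1})}=\operatorname{Var}g+(M+J)(M-J)\le2S. \tag{15}$$

**Step 4: contraction.** We may assume $K(u_n)<\infty$. Jensen's inequality gives $m\ge e^{(K(u_{n+1})-K(u_n))/2}$. By (14) and (15),
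$$e^{K(u_n)}\ge e^{K(u_{n+1})}(1+2\eta S)\ge e^{K(u_{n+1})}+\eta\big(e^{K(u_{n+1})}-1\big).$$
This is the asserted contraction. Finally,
$$\|u_n-\varphi\|^2=2(1-\mathbb Ef)\le-2\,\mathbb E\log f=K(u_n).$$

### Part (b)

Let $\Omega=(-1,1)$, $H=-d^2/dx^2$ and $P=k\mathbf 1_{(-1/2,1/2)}$ with $k>8\pi^2$.

Let $s>0$ be the normalized first eigenfunction of $H+P$, with eigenvalue $\ell$. It is even. A trial function supported in $[1/2,1]$ gives $\ell\le4\pi^2$.

Let $z$ be a normalized lowest odd eigenfunction of $H-P$, with eigenvalue $-\xi$. The trial function $\sin(2\pi x)\mathbf 1_{(-1/2,1/2)}$ gives $\xi\ge k-4\pi^2$. Define
$$\sigma=\frac{\xi-\ell}2\ge\frac{k-8\pi^2}2,\qquad u_\pm=s\cos\theta\pm z\sin\theta,\qquad\beta_\theta=\frac P{u_+u_-}.$$

By parity, $u_\pm$ are unit vectors. They are positive for small $\theta>0$, because $s'(\pm1)\ne0$ and $z\in C^1[-1,1]$. The function $\beta_\theta$ is then bounded. The two eigenvalue equations give
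$$(\sigma+H+\beta_\theta u_\mp^2)u_\pm=(\sigma+H)u_\pm+Pu_\mp=(\sigma+\ell)u_\mp .$$
Thus (1) exchanges $u_+$ and $u_-$.

As $\theta\to0$, $\beta_\theta$ tends uniformly to $P/s^2$, whose ground state is $s$. The ground states for $\beta_\theta$ are bounded in $H^1$, and each weak limit minimizes the limiting energy. They therefore converge uniformly to $s$. Hence
$$\tau w\to\frac k\sigma\le\frac{2k}{k-8\pi^2}.$$
Choose $k$ large and then $\theta$ small. $\square$

## 5. Proof of Theorem 3

Write $H_\sigma=H+\sigma$. We first exclude the two-cycles that could arise as limits.

**Lemma 5.** Let $\beta\ge0$ be constant and $\nu>0$. If $U,Y\in X$ satisfy
$$(H_\sigma+\beta|U|^2)Y=\nu U,\qquad(H_\sigma+\beta|Y|^2)U=\nu Y,$$
then $U=Y$.

*Proof.* Put $s=U+Y$ and $\delta=Y-U$. If $\beta=0$, then $H_\sigma\delta=-\nu\delta$, so $\delta=0$.

Otherwise rescale to $\beta=1$, and write $\bar UY=a+ib$ with $a,b$ real. Then $|s|^2-|\delta|^2=4a$ and $\operatorname{Im}(\bar s\delta)=2b$. The equations become
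$$H_\sigma s=(\nu-a)s+ib\delta,\qquad H_\sigma\delta=-(\nu-a)\delta-ibs.$$
Test the first with $\rho s$, where $\rho=(1-4\nu/|s|^2)_+$. Test the second with $\delta$, and add. By Lemma 4,
$$h_\sigma(\delta)\le\int(\nu-a)\big[(|s|^2-4\nu)_+-|\delta|^2\big]-2\int(1+\rho)b^2.$$
Where $|s|^2\ge4\nu$, the first integrand equals $-4(\nu-a)^2$. Where $|s|^2<4\nu$, we have $a<\nu$, so it is again nonpositive. Thus $\delta=0$. $\square$

**Step 1: a Lyapunov function.** Set $u_{-1}=u_0$ and $c_n=(u_n,u_{n+1})$. Testing (3) with $u_{n+1}$ shows $c_n>0$, so the scheme is well defined. Put
$$G(U,Y)=h_\sigma(U)+h_\sigma(Y)+\beta\int|U|^2|Y|^2,$$
$$L_n=\frac{2\sqrt{h_\sigma(u_n)h_\sigma(u_{n+1})}}{c_n}+\frac\beta{c_n^2}\int|u_n|^2|u_{n+1}|^2,$$
$$U_n=\sqrt{t_n}\,u_n,\qquad Y_n=\frac{u_{n+1}}{\sqrt{t_n}\,c_n},\qquad Z_n=\frac{u_{n-1}}{\sqrt{t_n}\,c_{n-1}}.$$
Then $(U_n,Y_n)=(U_n,Z_n)=1$ and $L_{-1}=2E(u_0)+2\sigma$. The choice of $t_n$ makes $h_\sigma(U_n)=h_\sigma(Z_n)$. Consequently
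$$G(U_n,Z_n)=L_{n-1},\qquad G(U_n,Y_n)=L_n+\Big(\sqrt{h_\sigma(U_n)}-\sqrt{h_\sigma(Y_n)}\Big)^2.$$

Equation (3) becomes
$$(H_\sigma+\beta|U_n|^2)Y_n=\nu_nU_n,\qquad\nu_n=h_\sigma(Y_n)+\beta\int|U_n|^2|Y_n|^2. \tag{16}$$
Since $(U_n,Z_n-Y_n)=0$, the linear term vanishes when $G(U_n,Z_n)$ is expanded around $Y_n$. Hence
$$L_{n-1}-L_n\ge h_\sigma(Z_n-Y_n)+\Big(\sqrt{h_\sigma(U_n)}-\sqrt{h_\sigma(Y_n)}\Big)^2. \tag{17}$$
The definitions also give
$$U_{n+1}=\kappa_nY_n,\qquad Z_{n+1}=U_n/\kappa_n,\qquad\kappa_n=\big(h_\sigma(U_n)/h_\sigma(Y_n)\big)^{1/4}. \tag{18}$$

**Step 2: limit points.** We have $G(U_n,Y_n)\le L_{-1}$ and $(U_n,Y_n)=1$. Thus $h_\sigma(U_n)$, $h_\sigma(Y_n)$ and $\nu_n$ are bounded above and away from zero. Summing (17) gives $Z_n-Y_n\to0$ in $X$ and $\kappa_n\to1$. By (16), $(Y_n)$ is precompact in $X$. By (18), so is $(U_n)$.

Take any subsequence along which $(U_n,Y_n)\to(U,Y)$. Along it, $(U_{n+1},Y_{n+1})\to(Y,U)$, and $h_\sigma(U)=h_\sigma(Y)$. The formula in (16) shows that $\nu_n$ and $\nu_{n+1}$ have the same limit $\nu>0$.

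Pass to the limit in (16) at steps $n$ and $n+1$. Lemma 5 gives $U=Y$. So $\|U\|=1$, $U$ is stationary, and
$$2E(U)+2\sigma=\lim L_n\le2E(u_0)+2\sigma.$$
It follows that $t_n=\|U_n\|^2\to1$, and the assertions about limit points of $u_n$ follow. For $A=0$ and $u_0\ge0$, the only possible limit is $\varphi$.

**Step 3: the geometric rate.** Let $A=0$ and $u_0\ge0$. Put $G_*=G(\varphi,\varphi)$ and $W=\beta\varphi^2$. For real pairs on the manifold $(U,Y)=1$, with $s=U+Y$ and $\delta=Y-U$, expansion gives
$$G(U,Y)-G_*=\tfrac12\langle(H+W-\lambda)s,s\rangle+\tfrac12\langle(H+2\sigma+\lambda-W)\delta,\delta\rangle+\beta\int(UY-\varphi^2)^2.$$
At $(\varphi,\varphi)$, tangent variations of $s$ are orthogonal to $\varphi$. The gap and (6) therefore make the constrained Hessian coercive in $X\times X$. Taylor's theorem gives, near this point,
$$\|U-\varphi\|_X^2+\|Y-\varphi\|_X^2\lesssim G(U,Y)-G_*\lesssim\|\operatorname{grad}G(U,Y)\|^2, \tag{19}$$
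where the gradient is taken on the manifold.

Let $\epsilon_n=|\kappa_n-1|+\|Y_{n+1}-Z_{n+1}\|_X$. By (17), $\epsilon_n^2\lesssim L_{n-1}-L_{n+1}$. By (18), $(U_{n+1},Y_{n+1})=(Y_n,U_n)+O(\epsilon_n)$ and $\nu_{n+1}=\nu_n+O(\epsilon_n)$. Equation (16) at step $n+1$ thus yields
$$(H_\sigma+\beta Y_n^2)U_n-\nu_nY_n=O(\epsilon_n)\quad\text{in }X^*.$$
Together with (16) at step $n$, this shows $\operatorname{grad}G(U_n,Y_n)=O(\epsilon_n)$. For large $n$, therefore,
$$0\le L_{n+1}-G_*\le G(U_n,Y_n)-G_*\le C(L_{n-1}-L_{n+1}).$$
So $L_n-G_*$ decays geometrically. Applying (19) to $(U_n,Z_n)$ gives geometric convergence of $U_n$, and hence of $u_n=U_n/\|U_n\|$. $\square$

## 6. Fully discrete schemes

Let $A=0$ and replace $-\Delta$ by $\mathbb M^{-1}\mathbb S$. Here $\mathbb M$ is a positive diagonal matrix of quadrature weights. The matrix $\mathbb S$ is symmetric positive definite and irreducible, with nonpositive off-diagonal entries and nonnegative row sums. This covers the finite difference scheme of [1] and the monotone lumped $P^1$ elements of [8].

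Theorems 1(a), 1(b), 2(a) and 3 then hold with the same explicit formulas, written in the discrete quantities. Positivity and simplicity of the first eigenvalue follow from the Perron–Frobenius theorem. Only the two uses of the chain rule need replacing.

1. The map $z\mapsto\rho(|z|^2)z$ is the gradient of a convex function. Hence $\operatorname{Re}\big[(v_i-v_j)\overline{(\rho_iv_i-\rho_jv_j)}\big]\ge0$ on every edge, which proves Lemma 4.

2. The form $\mathcal D$ has nonnegative edge weights $-\mathbb S_{ij}\varphi_i\varphi_j$. The inequality $(a-b)(1/b-1/a)\ge(\log a-\log b)^2$ for $a,b>0$ gives $-\mathcal D(g,1/g)\ge\mathcal D(\log g,\log g)$, which suffices for (12).

In particular, the condition $\tau E(u_0)\le1+\sqrt2$ is sufficient on every such mesh. Under the hypotheses of the consistency and eigengap theorems of [8], the discrete $\lambda$ stays bounded and the discrete $\Lambda$ stays bounded below as the mesh is refined. The global contraction factor in Theorem 2 is then bounded away from $1$ uniformly in the mesh size.

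## References

1. W. Bao, Q. Du, *Computing the ground state solution of Bose–Einstein condensates by a normalized gradient flow*, SIAM J. Sci. Comput. 25 (2004).
2. P. Henning, E. Jarlebring, *The Gross–Pitaevskii equation and eigenvector nonlinearities: numerical methods and algorithms*, SIAM Rev. 67 (2025).
3. Feng, Tang, Wang, *On the discrete normalized gradient flow for computing ground states of rotating Bose–Einstein condensates: energy dissipation and global convergence* (2025).
4. Z. Feng, L. Liu, Q. Tang, *Discrete normalized gradient flow for two-component Bose–Einstein condensates: energy dissipation, global convergence and sharp local convergence behavior*, arXiv:2510.19392.
5. P. Henning, *The dependency of spectral gaps on the convergence of the inverse iteration for a nonlinear eigenvector problem*, Math. Models Methods Appl. Sci. 33 (2023).
6. P. Henning, D. Peterseim, *Sobolev gradient flow for the Gross–Pitaevskii eigenvalue problem: global convergence and computational efficiency*, SIAM J. Numer. Anal. 58 (2020).
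7. J. Li, S. Zheng, X. Zhang, *Global convergence of an efficient splitting method for the defocusing Gross–Pitaevskii ground state problem*, arXiv:2609.13509.
8. Z. Chen, J. Lu, Y. Lu, X. Zhang, *Fully discretized Sobolev gradient flow for the Gross–Pitaevskii eigenvalue problem*, arXiv:2403.06028.
9. S. Zheng, X. Zhang, *Riemannian Hessian analysis of Sobolev gradient flows for the Gross–Pitaevskii ground state problem*, arXiv:2610.12833.
10. H. Brezis, L. Oswald, *Remarks on sublinear elliptic equations*, Nonlinear Anal. 10 (1986).
11. J. Claisse, G. Conforti, Z. Ren, S. Wang, *Mean field optimization problem regularized by Fisher information*, arXiv:2302.05938.
12. E. Cancès, C. Le Bris, *On the convergence of SCF algorithms for the Hartree–Fock equations*, M2AN Math. Model. Numer. Anal. 34 (2000).
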